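\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\Wb}{\overline W}
\newcommand{\Wt}{\widetilde W}
\newcommand{\Yt}{\widetilde Y}
\begin{document}
\title{Local Stability of Han--Kobayashi Rate Splitting: Exact Capacity Near Noisy Injective Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Han--Kobayashi (HK) rate splitting is known to be optimal for injective deterministic interference channels, but that result relies on exact structure which an arbitrary perturbation destroys. This paper proves that rate splitting is exactly optimal on open sets of finite-alphabet $K$-user channels. The reference channels are cyclic: each receiver observes its own input and a function of one other input, both through noise. Under a single-letter condition on the cross links, the capacity region of the reference is the HK region. If the reference is also regular, the HK value remains the weighted sum capacity under every sufficiently small perturbation, including crosstalk among all users, in each direction where the rate-splitting constraints are binding. The local optimality of treating interference as noise is recovered as the case without common messages. An explicit family gives open sets on which neither treating interference as noise nor fully decoding it attains the sum capacity.
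\end{abstract}
\begin{IEEEkeywords}
Interference channel, Han--Kobayashi region, rate splitting, weighted sum capacity, auxiliary receiver, perturbation.
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}
\IEEEPARstart{T}{he} central idea of Han and Kobayashi \cite{HK} is that a receiver should decode part of the interference and treat the rest as noise. The two extreme strategies are well understood. Decoding everything is optimal under strong interference \cite{CEG}. Treating interference as noise (TIN) attains the sum capacity under noisy-interference conditions \cite{SKC,AV,MK,LNX}, and under mixed interference each receiver uses one of the two extremes \cite{ZC}.

Exact results for the intermediate strategy are more fragile. El Gamal and Costa \cite{EGC} found the capacity region of injective deterministic channels, and Chong and Motani \cite{CM} treated a semideterministic class. With a noisy interference path, the bounds of Telatar and Tse \cite{TT} leave a gap, as do the Gaussian bounds for two users \cite{ETW} and for cyclic networks \cite{ZY}. Gohari, Nair, and Zhao \cite{GNZ} characterized further two-user classes with new outer bounds. On the negative side, two-letter codes can beat the HK region \cite{NXY}, and a counterexample to the optimality of Gaussian HK coding has recently appeared \cite{GHK}.

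Qu, Fan, Chen, Wang, and Dong \cite{Qu} proposed studying such questions through stability. They showed that TIN attains the sum capacity throughout a neighborhood of every regular interference-free channel, and suggested extending the approach to other interference regimes. The natural next question is whether rate splitting itself is stable. We are not aware of an open set of discrete memoryless channels on which partial decoding has been shown to be both necessary and exactly optimal.

There is a specific obstacle. Near an interference-free channel, the objective forces good codes to produce nearly memoryless outputs, and this limits what a weak cross link can reveal. Under rate splitting, part of the interference is meant to be decoded, and there is no single optimal rate for that part. After a perturbation, a receiver also sees the private part of the interference, and may see users that it did not see at all before. A converse must tolerate the intended code structure and still rule out every unintended one.

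This paper gives such a converse. Theorem~\ref{thm:reference} determines the capacity region of a class of noisy cyclic channels that contains the El Gamal--Costa class. Theorem~\ref{thm:main}, the main result, extends the outer bound without any loss to a full neighborhood of each regular member of the class. The bound meets the HK value in every binding direction (Corollary~\ref{cor:stable}). It contains the qualitative theorem of \cite{Qu} and extends it to weighted sums (Corollary~\ref{cor:tin}). It also gives open sets on which partial decoding is necessary (Corollary~\ref{cor:example}).

The basic tools are the Csisz\'ar sum identity \cite{CK} and the auxiliary receivers of Gohari and Nair \cite{GN}. Theorem~\ref{thm:reference} needs little else and is close in method to \cite{GNZ}. The new step is a comparison of the perturbed channel with a virtual channel built from the code, with errors that are paid for by the slack of the unperturbed converse.

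Section~\ref{sec:model} states the results, Section~\ref{sec:proof} proves the main one, and Section~\ref{sec:conclusion} discusses its limits. The appendices treat the reference channels and the examples.

\emph{Notation:} Alphabets are finite, and logarithms are natural unless stated otherwise. Laws are row vectors and channels are stochastic matrices, so $\pi A$ is an output law and $I(\pi;A)$ is the corresponding mutual information. The norm $\|\cdot\|$ is the $\ell_1$ norm, and $P\cdot\log Q=\sum_yP(y)\log Q(y)$. The sequence $S^N$ with its $t$th entry removed is $S^{\setminus t}$. For a law $\lambda$, put
\[
 G(\lambda)=1-\sum_\tau\lambda(\tau)^2 .
\]
This function is concave and vanishes exactly at point masses.

\section{Problem Definition and Main Results}\label{sec:model}
\subsection{Channel Model and Han--Kobayashi Region}
A $K$-user interference channel $W$, $K\ge2$, is specified by its receiver marginals $W_i(y_i\mid x)$, where $x=(x_1,\ldots,x_K)$. It is memoryless, with no feedback or cooperation. In a code of length $N$, transmitter $i$ maps an independent uniform message with $\lceil e^{NR_i}\rceil$ values to $X_i^N$, and receiver $i$ estimates that message from $Y_i^N$. The capacity region $\mathcal C(W)$ is the closure of the rate tuples achievable with vanishing average error. For positive weights $w$, let
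\[
 C_w(W)=\max_{R\in\mathcal C(W)}\sum_iw_iR_i .
\]
The distance between channels is
\[
 d(W,V)=\max_{i,x}\tfrac12\|W_i(\cdot\mid x)-V_i(\cdot\mid x)\|.
\]

Fix a permutation $i\mapsto i^+$ of the users without fixed points, with inverse $i\mapsto i^-$. Fix also surjections $g_i:\X_i\to\T_i$, and write $T_i=g_i(X_i)$. The variable $T_i$ carries the common message of user $i$, which is decoded at receivers $i$ and $i^-$. Constant maps $g_i$ are allowed.

For $a,b\in\{0,1\}$, let $\Theta_i^{ab}$ be the list that contains $T_i$ if $a=1$ and $T_{i^+}$ if $b=1$. For a product input law $p$, define
\begin{equation}\label{eq:Iab}
 I_i^{ab}(p)=I(X_i,T_{i^+};Y_i\mid\Theta_i^{ab}).
\end{equation}
Let $\mathcal K(W)$ be the convex hull of the vectors $I(p)=(I_i^{ab}(p))$. Consider the inequalities
\begin{equation}\label{eq:HK}
 R_i-a\,r_i+(1-b)\,r_{i^+}\le I_i^{ab}\qquad\text{for all }i,a,b.
\end{equation}
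Let $\mathcal H(W)$ be the compact set of tuples $R$ that satisfy \eqref{eq:HK} for some $I\in\mathcal K(W)$ and some $r$ with $0\le r_i\le R_i$. This is the HK region with common variables $T_i$ and common rates $r_i$, and
\begin{equation}\label{eq:inner}
 \mathcal H(W)\subseteq\mathcal C(W).
\end{equation}
Indeed, use superposition coding with coded time sharing, and let receiver $i$ decode its own message together with, nonuniquely, the common message of user $i^+$. The four inequalities for receiver $i$ control its four error events exactly as in \cite{CMG} and \cite[Sec.~6.5]{EK}. The remaining codewords act as memoryless noise under the random ensemble.

Let $\Psi_w(W)$ be the maximum of $\sum_iw_iR_i$ over $I\in\mathcal K(W)$ and all \emph{real} $(R,r)$ satisfying \eqref{eq:HK}. Linear programming duality and the minimax theorem give
\begin{equation}\label{eq:dual}
 \Psi_w(W)=\min_{\mu\in\Lambda(w)}\max_p\sum_{i,a,b}\mu_i^{ab}I_i^{ab}(p).
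\end{equation}
Here $\Lambda(w)$ is the set of $\mu\ge0$ such that, for every $i$,
\begin{equation}\label{eq:balance}
 \sum_{a,b}\mu_i^{ab}=w_i,\qquad
 \beta_i:=\mu_i^{10}+\mu_i^{11}=\mu_{i^-}^{00}+\mu_{i^-}^{10}.
\end{equation}
The number $\beta_i$ is the price of the common rate $r_i$.

\begin{definition}[Binding direction]\label{def:binding}
A positive vector $w$ is \emph{binding} for $W$ if every minimizer $\mu$ in \eqref{eq:dual} has $\min_i\beta_i>0$, and every maximizer $(R,r)$ defining $\Psi_w(W)$ has $0<r_i<R_i$ for all $i$.
\end{definition}
Thus every user really splits its message, and no common rate is free.

\subsection{Regular Reference Channels}
A \emph{reference channel} has marginals of the form $V_i(y_i\mid x_i,g_{i^+}(x_{i^+}))$. We regard $V_i$ as a matrix with rows indexed by $\X_i\times\T_{i^+}$. The condition below says that the cross link resolves $T_i$ better than the direct link does.

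Let $\lambda$ be a law on a finite set, and let $P=(P_\tau)$ and $Q=(Q_\tau)$ be families of output laws. Write $\bar Q=\sum_\tau\lambda(\tau)Q_\tau$, and define
\begin{equation}\label{eq:f}
 f_\lambda(P,Q)=\sum_\tau\lambda(\tau)\,P_\tau\cdot\log\frac{Q_\tau}{\bar Q}.
\end{equation}
In particular, $f_\lambda(P,P)=I(\lambda;P)$. For a channel $A$ on $\X_i\times\T_{i^+}$ and a law $\lambda$ on $\T_i$, let
\begin{equation}\label{eq:Phi}
 \Phi(A;\lambda)=\sup f_\lambda(P,Q),\quad
 Q_\tau=(u_\tau\times\omega)A,\ \ P_\tau=\pi_\tau A.
\end{equation}
The supremum is over laws $u_\tau$ on $g_i^{-1}(\tau)$, a law $\omega$ on $\T_{i^+}$, and laws $\pi_\tau\ll u_\tau\times\omega$. Taking $P=Q$ shows that $\Phi\ge0$.

\begin{definition}[Admissible and regular references]\label{def:regular}
A reference $V$ is \emph{admissible with margin} $\kappa\ge0$ if, for each $i$, there is a channel $S_i$ on $\T_i$ such that
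\begin{align}
 \Phi(V_i;\lambda)+\kappa G(\lambda)&\le I(\lambda;S_i),\label{eq:own}\\
 I(\lambda;S_i)+\kappa G(\lambda)&\le I\bigl(\lambda;V_{i^-}(\cdot\mid x,\cdot)\bigr)\label{eq:cross}
\end{align}
for all laws $\lambda$ on $\T_i$ and all $x\in\X_{i^-}$. It is \emph{regular} if it is admissible with a positive margin and each $V_i$ has strictly positive entries and full row rank.
\end{definition}

Since $Q_\tau/\bar Q\le1/\lambda(\tau)$, we always have $\Phi\le H(\lambda)$. Hence $V$ is admissible, with $\kappa=0$ and $S_i$ the identity, whenever each $T_{i^+}$ is a function of $(X_i,Y_i)$. This covers the El Gamal--Costa channels. If all $g_i$ are constant, then \eqref{eq:own} and \eqref{eq:cross} are vacuous, and regularity has the same meaning as in \cite{Qu}.

Regular references lie arbitrarily close to every injective deterministic channel. Let $F_i(x_i,\tau)$ be injective in $\tau\in\T_{i^+}$ for each $x_i$, and let $\theta_1+\theta_2+\theta_3=1$. Define $V^0$ by
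\begin{equation}\label{eq:family}
 Y_i=\begin{cases}
 (1,F_i(X_i,T_{i^+}))&\text{with probability }\theta_1,\\
 (2,T_{i^+})&\text{with probability }\theta_2,\\
 (3,X_i,T_{i^+})&\text{with probability }\theta_3.
 \end{cases}
\end{equation}
In the second mode the direct link is in outage, and in the third the two signals are resolved. Let $V^\nu$ be obtained by replacing each output, with probability $\nu$, by a uniform symbol of its alphabet.

\begin{proposition}\label{prop:family}
If $\theta_2>0$, then $V^\nu$ is admissible with margin $\theta_2/5$ for all sufficiently small $\nu>0$. If also $\theta_3>0$, it is regular.
\end{proposition}

\begin{theorem}[Capacity of the reference]\label{thm:reference}
Every admissible reference satisfies $\mathcal C(V)=\mathcal H(V)$.
\end{theorem}

These two statements are proved in Appendices~\ref{app:family} and~\ref{app:reference}, respectively.

\subsection{Stability Guarantee}
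\begin{theorem}[Local stability of the HK bound]\label{thm:main}
For every regular reference $V$ there is $\eps_0>0$ with the following property. Let $w\in(0,1]^K$, let $\mu\in\Lambda(w)$, and suppose that $\beta=\min_i\beta_i>0$. Then every channel $W$ on the same alphabets with $d(W,V)\le\beta\eps_0$ satisfies
\begin{equation}\label{eq:main}
 C_w(W)\le\max_p\sum_{i,a,b}\mu_i^{ab}I_i^{ab}(p),
\end{equation}
where the mutual informations are evaluated for $W$.
\end{theorem}

No structure is imposed on $W$. Each of its outputs may depend on all $K$ inputs, and the bound has no error term.

\begin{corollary}[Exact capacity]\label{cor:stable}
Let $V$ be regular, and let $\mathcal W$ be a compact set of binding directions for $V$. Then, for all $W$ in a neighborhood of $V$ and all $w\in\mathcal W$,
\[
 C_w(W)=\Psi_w(W)=\max_{R\in\mathcal H(W)}\sum_iw_iR_i .
\]
\end{corollary}

\begin{corollary}[TIN]\label{cor:tin}
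Let $V$ be a product of strictly positive channels of full row rank. There is $\eps_0>0$ such that, for $w\in(0,1]^K$ and $d(W,V)\le\eps_0\min_iw_i$,
\[
 C_w(W)=\max_p\sum_iw_iI(X_i;Y_i).
\]
\end{corollary}

For a concrete case with rate splitting, take two-bit inputs $X_i=(T_i,B_i)$ and
\begin{equation}\label{eq:example}
 F_i=(T_i,\;B_i\oplus T_{i^+}),\qquad 0<\theta_2<\theta_1,\quad\theta_3>0,
\end{equation}
in \eqref{eq:family}.

\begin{corollary}[Partial decoding is necessary and optimal]\label{cor:example}
Fix $\delta\in(0,1)$. For each sufficiently small $\nu>0$, the channel $V^\nu$ given by \eqref{eq:example} has a neighborhood on which the following hold.
\begin{enumerate}
\item For any fixed $K$, HK coding attains the sum capacity, and the maximum TIN sum rate is strictly smaller.
\item For $K=2$, HK coding attains $C_w$ for every $w\in[\delta,1]^2$. Moreover, every scheme in which some receiver can decode both messages has sum rate strictly below the sum capacity.
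\end{enumerate}
\end{corollary}

\section{Proof of the Main Result}\label{sec:proof}
We compare the actual channel with a virtual channel that has the structure of the reference. The unperturbed converse holds for the virtual channel, and its slack bounds three quantities that measure unintended structure in the code. These same quantities bound the error of the comparison, with a small coefficient.

Throughout, $V$ is regular and $d(W,V)\le\eps$. The positive constants $c$ and $C$ depend only on $V$, the maps $g_i$, and the channels $S_i$. They may change from line to line. Let $\alpha$ be the smallest entry of the matrices $V_i$. We always take $\eps$ small enough for the estimates below, and in particular $\eps\le\alpha/2$.

Fix a code, and let $p^t$ be the product law of $X_t=(X_{1t},\ldots,X_{Kt})$. All channels introduced below act memorylessly on the inputs, with mutually independent noises. We use the same letter for an auxiliary channel and its output. When receiver $i$ is under discussion, we write $j=i^+$.

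\subsection{Identities and Elementary Estimates}
Let $\Omega$ be conditionally independent of the channel noises given $X^N$. Let $Y^N$ and $Y'^N$ be the outputs of channels $A^t$ and $A'^t$, and let $\pi_t$ be the law of $X_t$ given $(\Omega,Y^{t-1},Y'^{N}_{t+1})$. Telescoping $H(Y^t,Y'^{N}_{t+1}\mid\Omega)$ over $t$ and adding $H(Y'^N\mid X^N)$ gives the Csisz\'ar identity in the form
\begin{multline}\label{eq:hybrid}
 H(Y^N\mid\Omega)-I(X^N;Y'^N\mid\Omega)\\
 =\sum_t\E\bigl[H(\pi_tA^t)-I(\pi_t;A'^t)\bigr].
\end{multline}

For families $P,Q$ and a law $\lambda$, put
\[
 D=\sum_\theta\lambda(\theta)\KL(P_\theta\|Q_\theta).
\]
Direct expansion gives
\begin{align}
 H(\bar P)&=-\sum_\theta\lambda(\theta)P_\theta\cdot\log Q_\theta+I(\lambda;P)-D,\label{eq:split}\\
 I(\lambda;P)-D&=f_\lambda(P,Q)-\KL(\bar P\|\bar Q)\le f_\lambda(P,Q).\label{eq:IminusD}
\end{align}
We apply these with $\theta$ the value of a function $\Theta$ of the input, and with $\lambda$ and $P_\theta$ computed from a posterior $\pi_t$. The reference $Q_\theta$ will be the law of the output given $\Theta=\theta$ under $p^t$. Since $\E\pi_t=p^t$, the first term in \eqref{eq:split} then has mean $H(Y_t\mid\Theta_t)$.

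Put $\Omega^0=\varnothing$ and $\Omega^1=T_j^N$.

\begin{lemma}\label{lem:own}
Let $Y^N$ be the output of channels $A^t$ on $\X_i\times\T_j$. Suppose that $\Phi(A^t;\lambda)\le I(\lambda;S')$ for all $t$ and $\lambda$, where $S'$ is a channel on $\T_i$. Then, for $b\in\{0,1\}$,
\begin{multline*}
 I(X^N;Y^N\mid\Omega^b)\\
 \le\sum_tI(X_{it},T_{jt};Y_t\mid\Theta^{1b}_{it})+I(T_i^N;S'^N).
\end{multline*}
\end{lemma}
\begin{proof}
Use \eqref{eq:hybrid} with $Y'=S'$, and \eqref{eq:split} with $\Theta=\Theta_i^{1b}$. The families are of the form allowed in \eqref{eq:Phi}. The law $\omega$ is that of $T_{jt}$ if $b=0$, and the point mass at its known value if $b=1$. By \eqref{eq:IminusD}, $I(\lambda;P)-D\le I(\lambda;S')$. So the $t$th term of \eqref{eq:hybrid} is at most $H(Y_t\mid\Theta_{it}^{1b})$. Subtract $H(Y^N\mid X^N)$, and note that $T_i^N$ is independent of $\Omega^b$.
\end{proof}

\begin{lemma}\label{lem:lip}
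For families with entries at least $\alpha/2$, we have $|f_\lambda(P,Q)|\le CG(\lambda)$. If each $P_\tau$ and $Q_\tau$ is moved by at most $2\eps$ in norm within this class, then $f_\lambda$ changes by at most $C\eps G(\lambda)$.
\end{lemma}
\begin{proof}
Coordinatewise, $|Q_\tau-\bar Q|\le1-\lambda(\tau)$, so $|\log(Q_\tau/\bar Q)|\le C(1-\lambda(\tau))$. Since $\sum_\tau\lambda(\tau)(1-\lambda(\tau))=G(\lambda)$, this proves the first claim and bounds the effect of moving $P$. When $Q$ moves along a segment with velocity $\dot Q$, the logarithm has derivative
\[
 \frac{\dot Q_\tau-\dot{\bar Q}}{Q_\tau}+\dot{\bar Q}\Bigl(\frac1{Q_\tau}-\frac1{\bar Q}\Bigr).
\]
Its magnitude is at most $C\eps(1-\lambda(\tau))$.
\end{proof}

Together with \eqref{eq:own} and \eqref{eq:cross}, this gives
\begin{equation}\label{eq:SG}
 \kappa G(\lambda)\le I(\lambda;S_i)\le CG(\lambda).
\end{equation}

\begin{lemma}\label{lem:degrade}
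Suppose that a channel $A$ satisfies $\|uA\|\ge c\|u\|$ for all real vectors $u$, and that a channel $M$ has entries at least $c$. Then every channel $B$ within a sufficiently small distance of $AM$ is a degraded version of $A$. The distance depends only on $c$ and the alphabet sizes.
\end{lemma}
\begin{proof}
The matrix $A$ has a bounded right inverse $A^\dagger$. The matrix $M'=M+A^\dagger(B-AM)$ has unit row sums and satisfies $AM'=B$. Its entries are nonnegative when $B-AM$ is small.
\end{proof}

\subsection{Virtual Channels and Defects}
Average $W_i$ over everything that the reference does not see:
\[
 \Wb_i^t(y\mid x_i,\tau)=\E_{p^t}\bigl[W_i(y\mid X)\mid X_i=x_i,\ T_j=\tau\bigr].
\]
If the conditioning event has probability zero, use the row of $V_i$. Then $\Wb_i^t$ is within distance $\eps$ of $V_i$, and $\|u\Wb_i^t\|\ge c\|u\|$ for all $u$. Under $p^t$, the channels $W_i$ and $\Wb_i^t$ give the same law to $(X_i,T_j,Y_i)$. By Lemma~\ref{lem:lip} and \eqref{eq:SG}, there is a constant $\gamma_0\in(0,\frac12)$ such that
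\begin{equation}\label{eq:margin}
 \Phi(\Wb_i^t;\lambda)\le I(\lambda;S_i)-\tfrac\kappa2G(\lambda)\le(1-2\gamma_0)I(\lambda;S_i).
\end{equation}

Let $\gamma\in(0,\frac12]$ be a parameter to be chosen at the end. For $a\in\{0,1\}$, define a mixed channel $\Wt$, with output $\Yt$, as follows. With probability $1-\gamma$ it uses $\Wb_i^t$. With probability $\gamma$ it uses a fresh copy of $S_i$ if $a=1$, and emits an erasure if $a=0$. The output identifies the branch. We suppress the indices $i$, $t$, and $a$.

For each user $k$ we introduce three further observations:
\begin{align*}
 L_k(z\mid\tau)&=\frac{\alpha}{4|\T_k|}+\Bigl(1-\frac\alpha4\Bigr)\mathbf1\{z=\tau\},\\
 J_k'(z\mid\tau)&=\frac{1-\eta}{|\T_k|}+\eta\,\mathbf1\{z=\tau\},\\
 J_k''(z\mid x)&=\frac1{|\X_k|}+\eta\bigl(\mathbf1\{z=x\}-p_k^t(z\mid g_k(x))\bigr).
\end{align*}
The first two act on $T_k$ and the third on $X_k$. For a class of probability zero, $p_k^t(\cdot\mid\tau)$ is any law on $g_k^{-1}(\tau)$. Put $J_k=(J_k',J_k'')$.

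Fix $\eta\le1/(2\max_k|\X_k|)$, depending only on $V$, so small that Lemma~\ref{lem:degrade} gives the following.
\begin{itemize}
\item[(D1)] Each of $J_i$ and $J_j'$ is a degraded version of $\Wt$.
\end{itemize}
Here $M$ has uniform rows, and $\|u\Wt\|\ge\frac12\|u\Wb_i^t\|\ge c\|u\|$.

The output law of $J_k'$ determines the marginal of the input law on $\T_k$, and that of $J_k''$ determines the rest. Both linear maps can be inverted with bounds uniform in $p^t$, so
\begin{equation}\label{eq:Jrank}
 \|uJ_k\|\ge c\|u\|\quad\text{for all }u.
\end{equation}
Also, a channel $A$ on $\T_k$ with entries at least $\alpha/2$ equals $L_kM$, where $M_\tau=(A_\tau-\frac\alpha4A_{\mathrm{av}})/(1-\frac\alpha4)$ and $A_{\mathrm{av}}$ is the average row. The entries of $M$ are at least $\alpha/4$. For small $\eps$, Lemma~\ref{lem:degrade} therefore gives the following.
\begin{itemize}
\item[(D2)] With all other inputs fixed, $W_i$ as a channel on $\X_j$ is a degraded version of $(L_j,J_j)$. As a channel on $\X_k$, for $k\notin\{i,j\}$, it is a degraded version of $J_k$. Both $\Wb_i^t(\cdot\mid x_i,\cdot)$ and $J_j'$ are degraded versions of $L_j$.
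\end{itemize}

Define the \emph{defects} of user $k$ by
\begin{align}
 e_k&=\sum_t\E\,G\bigl(P_{T_{kt}\mid S_k^{\setminus t}}\bigr),\label{eq:e}\\
 v_k&=\sum_t\E\bigl\|P_{X_{kt}\mid T_{kt},S_k^N,L_k^N,J_k^{t-1}}-P_{X_{kt}\mid T_{kt}}\bigr\|^2,\label{eq:v}\\
 z_k&=\sum_t\E\bigl\|P_{T_{kt}\mid J_k'^{\,t-1}}-P_{T_{kt}}\bigr\|^2,\label{eq:z}
\end{align}
and let $\Delta=\sum_k(e_k+v_k+z_k)$. The first defect is small when the common part can be recovered through $S_k$. The second is small when a weak observer who nearly knows the common part cannot predict the private part. The third is small when a weak observer cannot predict the common part.

We repeatedly use Jensen's inequality in two forms. Additional conditioning, or replacing an observation by one from which it is degraded, can only decrease expectations of $G$. The same operations can only increase expected squared deviations such as \eqref{eq:v} and \eqref{eq:z}.

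For a law $\pi$ of $X_t$, let
\begin{equation}\label{eq:delta}
 \delta(\pi)=\E_\pi\bigl\|\pi_{X\mid X_i,T_j}-p^t_{X\mid X_i,T_j}\bigr\|^2 .
\end{equation}
This measures the deviation of $\pi$ in the variables hidden from the virtual channel.

\begin{lemma}[Hidden variables]\label{lem:hidden}
Let $\pi_t$ be the law of $X_t$ given any subcollection of $(X_i^N,S_j^N,Y_i^{t-1},\Yt_{t+1}^N)$. Then $\sum_t\E\delta(\pi_t)\le C\Delta$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:vbar}
 \bar v_k:=\sum_t\E\bigl\|P_{X_{kt}\mid J_k^{t-1}}-p_k^t\bigr\|^2\le C(v_k+z_k).
\end{equation}
Under $p_k^t$, the output $J_k''$ is uniform and independent of $T_k$, hence of $J_k'$. Consider the divergence of the law of $J_k^N$ from the product of its one-letter marginals. By the chain rule in time, Pinsker's inequality, and \eqref{eq:Jrank}, it is at least $c\bar v_k$.

The same divergence is the sum of a term for $J_k'^N$ and a conditional term for $J_k''^N$ given $J_k'^N$. All entries of these channels are bounded below, so one-letter divergences are at most constants times squared distances. The first term is thus at most $Cz_k$. The second is at most
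\[
 C\sum_t\E\bigl\|P_{J''_{kt}\mid J_k'^N,J_k''^{\,t-1}}-\mathrm{uniform}\bigr\|^2 .
\]
Add $T_{kt}$ to the conditioning. The difference inside the norm becomes $\eta$ times the deviation of the posterior of $X_{kt}$ from $P_{X_{kt}\mid T_{kt}}$. Since $J_k'$ is degraded from $L_k$, the sum is at most $Cv_k$. This proves \eqref{eq:vbar}.

The second law in \eqref{eq:delta} is the product of $p_j^t(\cdot\mid T_j)$ and the laws $p_k^t$, $k\notin\{i,j\}$. Reveal $X_{jt}$ first and then these coordinates one at a time. By the triangle inequality and Cauchy--Schwarz, $\delta(\pi_t)$ is at most $K$ times the sum of the mean squared conditional deviations of the individual coordinates.

In the term for user $k$, add all sequences $X_l^N$, $l\ne k$, to the conditioning. They are independent of $X_k^N$, and they turn the remaining observations into memoryless observations of $X_k^N$. If $k=j$, these are degraded from $(S_j^N,L_j^N,J_j^{t-1})$ by (D2), and the terms sum over $t$ to at most $v_j$. If $k\notin\{i,j\}$, only $Y_i^{t-1}$ depends on $X_k^N$. It is degraded from $J_k^{t-1}$, so the terms sum to at most $\bar v_k$.
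\end{proof}

\subsection{The Slack of the Virtual Converse}
Set
\begin{equation}\label{eq:r}
 r_i=I(T_i^N;S_i^N),\qquad \mathcal I_i^{ab}=\sum_tI_i^{ab}(p^t),
\end{equation}
and define the slack
\begin{equation}\label{eq:slack}
 s_i^{ab}=(1-\gamma)\mathcal I_i^{ab}+a\,r_i-I(X^N;\Yt^N\mid\Omega^b).
\end{equation}

\begin{lemma}[The slack controls the defects]\label{lem:slack}
For all $i$, $a$, and $b$,
\[
 s_i^{ab}\ge c\bigl[a(e_i+v_i)+(1-b)z_j\bigr].
\]
\end{lemma}
\begin{proof}
\emph{Recovery of the common part:} Let $a=1$, and let $S^-$ be $S_i$ followed by an erasure of probability $\gamma_0$. The functional \eqref{eq:f} is additive over the two branches of $\Wt$. By \eqref{eq:margin} and $\gamma\le\frac12$,
\begin{align*}
 \Phi(\Wt;\lambda)&\le(1-\gamma)\Phi(\Wb_i^t;\lambda)+\gamma I(\lambda;S_i)\\
 &\le(1-\gamma_0)I(\lambda;S_i)=I(\lambda;S^-).
\end{align*}
The $S_i$ branch carries no information given $T_i$. Lemma~\ref{lem:own} therefore gives $s_i^{1b}\ge r_i-I(T_i^N;(S^-)^N)$.

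The right side is the information in the erased outputs given the unerased ones. Expand it by the chain rule, and condition each term on all other outputs, which can only decrease it. Using \eqref{eq:SG},
\begin{equation}\label{eq:sle}
 s_i^{1b}\ge\gamma_0\sum_tI(T_{it};S_{it}\mid S_i^{\setminus t})\ge\gamma_0\kappa\,e_i .
\end{equation}

\emph{Predictability:} Let $O=(S_i^N,L_i^N)$ if $a=1$, and $O=\varnothing$ if $a=0$. By Lemma~\ref{lem:lip}, applied to the positive channel $L_i$,
\[
 I(T_i^N;L_i^N\mid S_i^N)\le\sum_tI(T_{it};L_{it}\mid S_i^N)\le Ce_i .
\]
Thus $I(T_i^N;O)\le a(r_i+Ce_i)$. Let $\pi_t$ be the law of $X_t$ given $(O,\Omega^b,\Yt^{t-1})$. Then
\begin{equation}\label{eq:chain}
 I(X^N;\Yt^N\mid\Omega^b)\le I(T_i^N;O)+\sum_t\E I(\pi_t;\Wt).
\end{equation}
Apply \eqref{eq:split} to $\pi_t\Wb_i^t$ with $\Theta=\Theta_i^{ab}$, and call the divergence term $D_t$. Let $\lambda_i$ be the law of $T_i$ under $\pi_t$. When $b=1$, the variable $T_j$ is known. Hence both the term $I(\lambda;P)$ and the contribution of the $\gamma$ branch are at most $aCG(\lambda_i)$. For $a=1$, we have $\sum_t\E G(\lambda_i)\le e_i$. Substituting in \eqref{eq:chain} and using \eqref{eq:sle}, we obtain
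\begin{equation}\label{eq:Dslack}
 (1-\gamma)\sum_t\E D_t\le s_i^{ab}+aCe_i\le Cs_i^{ab}.
\end{equation}

By Pinsker's inequality and the rank bound for $\Wb_i^t$,
\[
 D_t\ge c\,\E_{\pi_t}\bigl\|(\pi_t)_{X_i,T_j\mid\Theta}-p^t_{X_i,T_j\mid\Theta}\bigr\|^2 .
\]
If $a=1$, take the marginal on $X_i$. Since $J_i$ is degraded from $\Wt$ by (D1), this gives $\sum_t\E D_t\ge cv_i$. If $b=0$, take the marginal on $T_j$ and average over $\Theta$. Since $J_j'$ is degraded from $\Wt$, this gives $\sum_t\E D_t\ge cz_j$. Combine these bounds with \eqref{eq:sle} and \eqref{eq:Dslack}.
\end{proof}

\subsection{Transfer to the Perturbed Channel}
From now on, assume that $\eps\le c\gamma$ for a sufficiently small $c$. Put
\[
 h=\sum_tH(Y_{it}\mid X_{it},T_{jt}),\qquad Z^0=\varnothing,\qquad Z^1=S_j^N.
\]
For $b=1$, receiver $i$ will be given the noisy sequence $Z^1$. Giving it $T_j^N$ at this stage would reveal details of the common part that no receiver can decode, and those details could help to predict the private part.

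\begin{lemma}[Interference entropy]\label{lem:cross}
We have
\begin{align}
 H(Y_i^N\mid X_i^N)-h&\ge r_j-C\eps^2\Delta,\label{eq:X0}\\
 H(Y_i^N\mid X_i^N,Z^1)-h&\ge I(X^N;\Yt^N\mid X_i^N,Z^1)-C\eps^2\Delta.\label{eq:X1}
\end{align}
\end{lemma}
\begin{proof}
Use \eqref{eq:hybrid} with $\Omega=(X_i^N,Z^b)$. Take $Y'=S_j$ for $b=0$ and $Y'=\Yt$ for $b=1$. Under $\pi_t$ the input $x_i$ is known. Apply \eqref{eq:split} with $\Theta=T_j$, with $P_\tau$ the actual output law given $T_j=\tau$, and with $Q_\tau=\Wb_i^t(\cdot\mid x_i,\tau)$.

The first term has mean $H(Y_{it}\mid X_{it},T_{jt})$. The reference row cancels in $P_\tau-Q_\tau$, so
\[
 \sum_\tau\lambda(\tau)\|P_\tau-Q_\tau\|^2\le4\eps^2\delta(\pi_t),
\]
and $D\le C\eps^2\delta(\pi_t)$. By Lemma~\ref{lem:lip}, both $I(\lambda;P)$ and $I(\lambda;Q)$ are within $C\eps G(\lambda)$ of $I(\lambda;V_i(\cdot\mid x_i,\cdot))$.

Condition \eqref{eq:cross} now gives $I(\lambda;P)\ge I(\lambda;S_j)$. It also gives $I(\lambda;Q)\ge\kappa G(\lambda)$. Since $\eps\le c\gamma$, it follows that
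\[
 I(\lambda;P)\ge(1-\gamma)I(\lambda;Q)=I(\pi_t;\Wt).
\]
Sum over $t$ and apply Lemma~\ref{lem:hidden}.
\end{proof}

\begin{lemma}[Output entropy]\label{lem:output}
For all $a$ and $b$,
\begin{multline}\label{eq:T}
 H(Y_i^N\mid Z^b)-h\le I(X^N;\Yt^N\mid Z^b)+\gamma\,\mathcal I_i^{ab}\\
 +C(\gamma+\eps^2/\gamma)\Delta .
\end{multline}
\end{lemma}
\begin{proof}
Use \eqref{eq:hybrid} with $\Omega=Z^b$ and $Y'=\Yt$. Under $\pi_t$, let $\lambda$, $\lambda_i$, and $\lambda_j$ be the laws of $\Theta=\Theta_i^{ab}$, $T_i$, and $T_j$. Let $P'_\theta$ and $P_\theta$ be the output laws of $W_i$ and $\Wb_i^t$ given $\Theta=\theta$. Let $Q_\theta$ be their common counterpart under $p^t$, and let $D$ be defined from $P$ and $Q$. Expanding $I(\pi_t;\Wt)$ over its two branches gives
\begin{multline}\label{eq:Tsum}
 H(Y_i^N\mid Z^b)-h-I(X^N;\Yt^N\mid Z^b)=-\gamma h\\
 +\sum_t\E\Bigl[H(\bar P')-H(\bar P)+\gamma\bigl(H(\bar P)-aI(\lambda_i;S_i)\bigr)\Bigr].
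\end{multline}

\emph{Effect of the perturbation:} Since $H(\bar P')\le-\bar P'\cdot\log\bar P$,
\begin{align*}
 H(\bar P')-H(\bar P)\le{}&-\sum_\theta\lambda(\theta)(P'_\theta-P_\theta)\cdot\log Q_\theta\\
 &+\sum_\theta\lambda(\theta)(P'_\theta-P_\theta)\cdot\log\frac{Q_\theta}{\bar P}.
\end{align*}
The first sum has mean zero, because the two channels give the same law to $(\Theta,Y_i)$ under $p^t$. For the second, cancellation of the reference rows gives
\[
 \|P'_\theta-P_\theta\|\le4\eps,\qquad
 \sum_\theta\lambda(\theta)\|P'_\theta-P_\theta\|^2\le4\eps^2\delta(\pi_t).
\]
Also, coordinatewise,
\[
 |\log(Q_\theta/\bar P)|\le C\bigl(\|P_\theta-Q_\theta\|+1-\lambda(\theta)\bigr).
\]
By Cauchy--Schwarz and Pinsker's inequality, the second sum is at most
\begin{equation}\label{eq:pert}
 C\eps\sqrt{\delta(\pi_t)D}+C\eps G(\lambda).
\end{equation}

\emph{Gain from the $\gamma$ branch:} We claim that
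\begin{equation}\label{eq:gain}
 I(\lambda;P)-D-aI(\lambda_i;S_i)\le-c\bigl(D+G(\lambda)\bigr)+bCG(\lambda_j).
\end{equation}
If $a=0$, then $G(\lambda)=bG(\lambda_j)$, and the claim follows from Lemma~\ref{lem:lip}. If $(a,b)=(1,0)$, write
\[
 I(\lambda;P)-D=(1-c)\bigl(I(\lambda;P)-D\bigr)+cI(\lambda;P)-cD.
\]
Bound the first term by $\Phi(\Wb_i^t;\lambda)$ using \eqref{eq:IminusD}, and the second by Lemma~\ref{lem:lip}. For small $c$, the claim follows from \eqref{eq:margin}.

If $(a,b)=(1,1)$, split $I(\lambda;P)$ into the information about $T_j$, which is at most $CG(\lambda_j)$, and the conditional information about $T_i$. Apply the preceding argument given each value $\tau$ of $T_j$, with $\omega$ the point mass at $\tau$. Writing $\lambda_{i|\tau}$ for the conditional law of $T_i$, the claim follows from
\begin{align*}
 \sum_\tau\lambda_j(\tau)I(\lambda_{i|\tau};S_i)&\le I(\lambda_i;S_i),\\
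 G(\lambda)&\le G(\lambda_j)+\sum_\tau\lambda_j(\tau)G(\lambda_{i|\tau}).
\end{align*}

\emph{Combining the estimates:} Insert \eqref{eq:split} for the term $\gamma H(\bar P)$ in \eqref{eq:Tsum}. Its first part, together with $-\gamma h$, contributes $\gamma\mathcal I_i^{ab}$. Since $\eps\le c\gamma$, the sum of \eqref{eq:pert} and $\gamma$ times \eqref{eq:gain} is at most
\[
 C(\eps^2/\gamma)\,\delta(\pi_t)+bC\gamma\,G(\lambda_j).
\]
The first term is handled by Lemma~\ref{lem:hidden}. When $b=1$, the posterior is conditioned on $S_j^N$, so $\sum_t\E G(\lambda_j)\le e_j$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Put $\xi=C(\gamma+\eps^2/\gamma)$. For $b=0$, subtracting \eqref{eq:X0} from \eqref{eq:T} gives
\[
 I(X_i^N;Y_i^N)+r_j\le I(X^N;\Yt^N)+\gamma\mathcal I_i^{a0}+\xi\Delta .
\]
For $b=1$, recall that $Z^1$ is independent of $X_i^N$. Subtracting \eqref{eq:X1} from \eqref{eq:T} gives
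\begin{align*}
 I(X_i^N;Y_i^N)&\le I(X_i^N;Y_i^N\mid Z^1)\\
 &\le I(X_i^N;\Yt^N\mid Z^1)+\gamma\mathcal I_i^{a1}+\xi\Delta .
\end{align*}
At this point the exact common sequence can be revealed at no further cost. The sequence $Z^1$ is generated from $T_j^N$, which is independent of $X_i^N$, so
\[
 I(X_i^N;\Yt^N\mid Z^1)\le I(X_i^N;\Yt^N\mid T_j^N)=I(X^N;\Yt^N\mid\Omega^1).
\]
In view of \eqref{eq:slack}, both cases yield
\begin{equation}\label{eq:four}
 I(X_i^N;Y_i^N)-a\,r_i+(1-b)\,r_{i^+}\le\mathcal I_i^{ab}-s_i^{ab}+\xi\Delta .
\end{equation}

Multiply by $\mu_i^{ab}$ and sum. By \eqref{eq:balance}, the terms $r_k$ cancel. By Lemma~\ref{lem:slack} and \eqref{eq:balance} again,
\[
 \sum_{i,a,b}\mu_i^{ab}s_i^{ab}\ge c\sum_k\beta_k(e_k+v_k+z_k)\ge c\beta\Delta .
\]
Since $w_i\le1$, we conclude that
\begin{multline*}
 \sum_iw_iI(X_i^N;Y_i^N)\le\sum_{i,a,b}\mu_i^{ab}\mathcal I_i^{ab}\\
 -\bigl[c\beta-C(\gamma+\eps^2/\gamma)\bigr]\Delta .
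\end{multline*}
Choose $\gamma=c_1\beta$ with $c_1$ small, and then $\eps_0$ small relative to $c_1$. For $\eps=\beta\eps_0$, all earlier smallness conditions hold and the bracket is nonnegative. Neither choice depends on the code or on $N$. The remaining sum is at most $N$ times the right side of \eqref{eq:main}. Fano's inequality completes the proof.
\end{proof}

\subsection{Proofs of the Corollaries}
\subsubsection{Binding directions persist}
Let $w$ be binding for a channel $V$, not necessarily regular, and let $(W_n,w_n)\to(V,w)$. The function $\Psi$ is convex and finite in $w$ on the open positive orthant. By \eqref{eq:dual}, it is continuous in the channel, uniformly over bounded sets of weights. It is therefore jointly continuous.

It follows that every limit of optimal multipliers for $(W_n,w_n)$ is optimal for $(V,w)$. The same holds for limits of primal optimizers $(R,r)$. These optimizers are bounded. Otherwise, normalization would give a nonzero direction that satisfies the homogeneous version of \eqref{eq:HK} and has zero objective value. That would make the optimal set for $(V,w)$ unbounded, contrary to $0<r_i<R_i\le\log|\X_i|$.

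Thus all pairs near $(V,w)$ are binding, and $\min_i\beta_i$ is bounded below on a neighborhood.

\subsubsection{Proof of Corollary~\ref{cor:stable}}
By compactness, the preceding conclusions hold uniformly over $w\in\mathcal W$ for $W$ near $V$. After rescaling the weights, apply Theorem~\ref{thm:main} to an optimal $\mu$ for $W$. This gives $C_w(W)\le\Psi_w(W)$. A primal optimizer has $0<r_i<R_i$, so it lies in $\mathcal H(W)$ and is achievable by \eqref{eq:inner}.

\subsubsection{Proof of Corollary~\ref{cor:tin}}
Take every $g_i$ constant, so that $I_i^{ab}=I(X_i;Y_i)$. Set $\mu_i^{10}=\min_kw_k$ and $\mu_i^{01}=w_i-\min_kw_k$, with the other multipliers zero. Then \eqref{eq:balance} holds, and \eqref{eq:main} is the weighted TIN value.

\subsubsection{Proof of Corollary~\ref{cor:example}}
We work in bits and first take $\nu=0$. Uniform inputs maximize all the quantities \eqref{eq:Iab} at once, with values
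\begin{align*}
 I^{00}&=2\theta_1+\theta_2+3\theta_3,& I^{01}&=2\theta_1+2\theta_3,\\
 I^{10}&=\theta_1+\theta_2+2\theta_3,& I^{11}&=\theta_1+\theta_3 .
\end{align*}
Adding the constraints with $(a,b)=(1,0)$ gives $\sum_iR_i\le KI^{10}$. Take $R_i=I^{10}$ and a common value of $r_i$ in the nonempty interval $(\theta_2+\theta_3,\theta_1+\theta_3)$. This attains the bound, and all other constraints are strict. For equal weights, complementary slackness thus gives $\beta_i=\mu_i^{10}=w_i$.

At any feasible point where all $(1,0)$ constraints are tight, $R_i=I^{10}+r_i-r_{i^+}$. The $(0,0)$ and $(1,1)$ constraints then force
\begin{equation}\label{eq:rrange}
 \theta_2+\theta_3\le r_i\le\theta_1+\theta_3,\qquad R_i-r_i\ge\theta_2+\theta_3 .
\end{equation}
Hence equal weights are binding.

Now let $K=2$ and $w_1>w_2$. The objective is at most $(w_1-w_2)I^{01}+2w_2I^{10}$. This value is attained at
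\[
 R=(2\theta_1+2\theta_3,\,2\theta_2+2\theta_3),\qquad r=(\theta_1+\theta_3,\,\theta_2+\theta_3).
\]
At this point the only tight constraint of receiver~2 is $(1,0)$. So every optimal multiplier has $\mu_2^{10}=w_2$, and \eqref{eq:balance} gives $\beta_1=\beta_2=w_2$. Every primal optimizer makes both $(1,0)$ constraints tight and satisfies \eqref{eq:rrange}. By symmetry, every positive $w$ is binding.

These directions remain binding for small $\nu>0$, uniformly over compact sets. Proposition~\ref{prop:family} and Corollary~\ref{cor:stable} give the stated capacities.

It remains to compare with the extreme strategies. At $\nu=0$,
\[
 \sum_iI(X_i;Y_i)=\sum_i\bigl[I_i^{10}(p)-H(T_i\mid Y_i)\bigr].
\]
Since $\theta_3>0$, only uniform inputs maximize $\sum_iI_i^{10}(p)$, and for them $H(T_i\mid Y_i)=\theta_2>0$. So the maximum TIN sum rate is below $KI^{10}$. For $K=2$, a receiver that decodes both messages limits the sum rate to $\max_pI(X_1,X_2;Y_i)=I^{00}<2I^{10}$. Both strict inequalities persist by continuity.

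\section{Conclusion}\label{sec:conclusion}
Rate splitting can be exactly optimal on an open set of channels. Near a regular noisy injective reference, arbitrary small changes to the links and arbitrary weak crosstalk leave the HK value equal to the weighted sum capacity in every binding direction. The stability of TIN is the instance in which the common parts are constant.

The result does not settle the capacity of the general interference channel, and it has three specific limits. First, admissibility is a real restriction, since it requires each cross link to resolve the common variable better than the direct link. Second, the radius is not computed explicitly, unlike the one in \cite{Qu}. Third, directions in which some common rate has zero price are not covered, so we do not obtain the entire capacity region of the perturbed channel. In those directions a receiver may have spare rate with which to decode part of a weakly visible private signal, and the choice of $T_i$ as the common variable need no longer be the right one. Finding the exact capacity there is the natural next problem.

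\appendices
\section{Proof of Theorem~\ref{thm:reference}}\label{app:reference}
Achievability is \eqref{eq:inner}. For the converse, take a reliable sequence of codes, and define $r_i$ and $\mathcal I_i^{ab}$ by \eqref{eq:r}. Then $0\le r_i\le\log\lceil e^{NR_i}\rceil$. Identity \eqref{eq:hybrid} and Lemma~\ref{lem:own} use neither positivity nor rank.

Apply \eqref{eq:hybrid} with $\Omega=X_i^N$ and $Y'=S_j$, and subtract $H(Y_i^N\mid X^N)$. By \eqref{eq:cross},
\[
 I(T_j^N;Y_i^N\mid X_i^N)\ge r_j .
\]
Also $I(X_i^N;Y_i^N)\le I(X_i^N;Y_i^N\mid T_j^N)$, by independence of the inputs. Hence, for $b\in\{0,1\}$,
\[
 I(X_i^N;Y_i^N)+(1-b)\,r_j\le I(X^N;Y_i^N\mid\Omega^b).
\]
The right side is at most $\mathcal I_i^{0b}$ by memorylessness. It is at most $\mathcal I_i^{1b}+r_i$ by Lemma~\ref{lem:own} and \eqref{eq:own}.

Divide by $N$ and apply Fano's inequality. The vector $\mathcal I/N$ lies in the compact set $\mathcal K(V)$, and $r/N$ is bounded. Passing to a convergent subsequence gives \eqref{eq:HK} with $0\le r_i\le R_i$. \qed

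\section{Proof of Proposition~\ref{prop:family}}\label{app:family}
Fix $i$, and put $k=|\T_i|$ and $m=|\Y_i|\ge k$. For $\zeta\in(0,1)$, define
\[
 h_\zeta(\lambda)=-\sum_\tau\lambda(\tau)\log\bigl(\lambda(\tau)+(1-\lambda(\tau))\zeta\bigr),
\]
and let $h_*=h_{\nu/m}$. Its $\tau$th term is at least $(1-\nu)\lambda(\tau)(1-\lambda(\tau))$, so $h_*\ge(1-\nu)G$. Below, $o(1)$ refers to $\nu\to0$ and is uniform in $\lambda$.

\emph{Direct link:} On outputs of the second mode, the laws $Q_\tau$ in \eqref{eq:Phi} do not depend on $\tau$, so these outputs contribute nothing to $f_\lambda$. The other outputs have total probability at most $1-(1-\nu)\theta_2$. On them, $\bar Q/Q_\tau\ge\lambda(\tau)+(1-\lambda(\tau))\nu/m$. Therefore
\begin{equation}\label{eq:Phifam}
 \Phi(V_i^\nu;\lambda)\le\bigl(1-(1-\nu)\theta_2\bigr)h_*(\lambda).
\end{equation}

\emph{Cross link:} Given its own input, receiver $i^-$ can map each of the three noiseless outputs associated with $\tau\in\T_i$ to $\tau$, and every other output to a uniform guess. The result is the channel $U$ that passes $T_i$ with probability $1-\nu$ and otherwise emits a uniform symbol. Thus the cross link has information at least $I(\lambda;U)$.

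With $\nu'=\nu/(k(1-\nu)+\nu)$, direct calculation gives
\begin{multline}\label{eq:IU}
 I(\lambda;U)=\Bigl(1-\nu+\frac\nu k\Bigr)h_{\nu'}(\lambda)\\
 -\sum_\tau(1-\lambda(\tau))\frac\nu k\log\Bigl(1+\frac{(1-\nu)k\lambda(\tau)}{\nu}\Bigr).
\end{multline}
The function $L\mapsto h_{e^{-L}}(\lambda)$ is concave and vanishes at $L=0$. Since $\nu'\ge\nu/m$ and $\log\nu'/\log(\nu/m)\to1$, it follows that $h_{\nu'}\ge(1-o(1))h_*$.

Consider the $\tau$th subtracted term in \eqref{eq:IU}. If $\lambda(\tau)\le\sqrt\nu$, it is at most $\lambda(\tau)$, whereas the $\tau$th term of $h_*$ is at least $\lambda(\tau)\log(1/(2\sqrt\nu))$. Otherwise it is at most $\lambda(\tau)(1-\lambda(\tau))\sqrt\nu\log(1+k/\nu)$. In both cases it is $o(1)$ times the $\tau$th term of $h_*$. Hence
\begin{equation}\label{eq:IUlower}
 I(\lambda;U)\ge(1-o(1))h_*(\lambda).
\end{equation}

\emph{Conclusion:} Let $S_i$ be $U$ followed by an erasure of probability $\theta_2/2$, so that $I(\lambda;S_i)=(1-\theta_2/2)I(\lambda;U)$. By \eqref{eq:Phifam} and \eqref{eq:IUlower}, both $I(\lambda;S_i)-\Phi(V_i^\nu;\lambda)$ and $I(\lambda;U)-I(\lambda;S_i)$ are at least $(\theta_2/2-o(1))h_*(\lambda)$. For small $\nu$ this is at least $\theta_2G(\lambda)/5$, which proves admissibility.

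Positivity is clear. If $uV_i^\nu=0$, summing the coordinates shows that $u$ has zero sum, and hence $uV_i^0=0$. When $\theta_3>0$, the outputs of the third mode then force $u=0$. \qed

\end{document}
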